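# The direct limit defining the maximal C\*-algebra of quotients: automatic boundedness, C\*-limits and essential right ideals

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $A\neq0$ be a C\*-algebra. Let $\tilde A$ be $A$ if $A$ is unital, and its unitisation otherwise. Let $E$ be the injective envelope of $\tilde A$. A right ideal is *essential* if it meets every nonzero right ideal nontrivially. Let $\mathcal I$ be the set of closed essential right ideals, directed by reverse inclusion, and put
$$S_I=\{q\in E: qI+q^*I\subseteq A\}\qquad(I\in\mathcal I).$$

By Ara and Mathieu [AM, Theorem 4.8], $Q_b(A)=\bigcup_I S_I$ is the bounded part of the maximal symmetric ring of quotients, and its closure is $Q_{\max}(A)$. For two-sided $K\in\mathcal I$, the space $S_K$ is a C\*-subalgebra isomorphic to $M(K)$. The closed union of these subalgebras is the local multiplier algebra $M_{\rm loc}(A)$ (Frank and Paulsen [FP]).

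Let $M_I^0=\tilde A\otimes I+I^*\otimes\tilde A$, with algebraic tensor products. Let $M_I$ be its closure in the Haagerup tensor product $\tilde A\otimes_h\tilde A$.

**Best previous result** (Ara, Mathieu and Ortega [AMO, Theorem 2.9]). *For unital $A$,*
$$Q_b(A)=\operatorname{alg\,lim}_I CB_{A\text-A}(M_I,A)$$
*completely isometrically as bimodules. Hence $Q_{\max}(A)$ is the completed direct limit in the category of operator spaces.*

That paper leaves open whether $A\otimes_hI+I^*\otimes_hA$ is closed. It also says, without a precise statement or proof, that there is no direct limit construction in the category of C\*-algebras.

I know of no later improvement of this theorem. The later work I recall, such as [AFM] and [AM2], concerns iterated local multiplier algebras. The algebras $Q_{\max}$ and $M_{\rm loc}$ are compared for particular classes in [AM]. This account is from memory, without a literature search.

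### New results

Let $H_I=\operatorname{Hom}_{A\text-A}(M_I,A)$ be the space of **all** linear bimodule maps, with no continuity assumed. Write $\psi_q(a\otimes b)=aqb$. When $q$ is a matrix, $a$ and $b$ act diagonally.

**Theorem A.** *Let $A$ be any C\*-algebra and $I\in\mathcal I$.*

1. *$M_I=\tilde A\otimes_hI+I^*\otimes_h\tilde A$, without closure.*
2. *Every bimodule map from $M_I$ or $M_I^0$ to $A$ is completely bounded and equals $\psi_q$ for a unique $q\in S_I$.*
3. *For $q\in M_n(S_I)$ we have $\|\psi_q\|=\|\psi_q\|_{cb}=\|q\|$. Moreover, $q\ge0$ if and only if $\psi_q(x^*\otimes x)\geq0$ for all $x\in I$.*
4. *$Q_b(A)=\operatorname{alg\,lim}H_I$, and $Q_{\max}(A)=\varinjlim H_I$ in the category of complete operator systems. The product is determined by $(\psi\chi)(1\otimes x)=\psi(1\otimes\chi(1\otimes x))$, for $x$ in a sufficiently small member of $\mathcal I$.*

Theorem A contains the theorem of [AMO] and answers its closedness question. The next two theorems determine exactly when, for separable $A$, the conclusion can be strengthened further. Say that a directed subset $\mathcal D\subseteq\mathcal I$ *computes* $Q_{\max}(A)$ if $\bigcup_{I\in\mathcal D}S_I$ is dense in it.

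**Theorem B (when the limit is a C\*-limit).** *For separable $A$, the following are equivalent.*

- (a) *$A$ has an essential closed ideal of type I.*
- (b) *The two-sided ideals are cofinal in $\mathcal I$.*
- (c) *Cofinally many stages $H_I\cong S_I$ are C\*-subalgebras of $Q_{\max}(A)$.*
- (d) *Some subsystem computing $Q_{\max}(A)$ is isometrically isomorphic, as a system of Banach spaces, to a direct system of C\*-algebras and \*-homomorphisms.*
- (e) *$Q_{\max}(A)=M_{\rm loc}(A)$.*

*If these fail, some self-adjoint $q\in Q_b(A)$ satisfies $\|q\|=\operatorname{dist}(q,M_{\rm loc}(A))=1$.*

**Theorem C (when the completion is redundant).** *For separable $A$, the following are equivalent.*

- (a) *$A$ has an essential closed ideal that is a $c_0$-sum of algebras $\mathcal K(H)$.*
- (b) *$Q_{\max}(A)=S_I$ for some $I\in\mathcal I$.*
- (c) *A countable subsystem computes $Q_{\max}(A)$.*
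- (d) *$\operatorname{alg\,lim}H_I$ is complete.*

The last theorem identifies the index set. Call $A/I$ *generically Noetherian* if the following holds. For every right ideal $N\supseteq I$ and every nonzero closed ideal $K_0$, there are a nonzero closed ideal $K\subseteq K_0$ and $a_1,\dots,a_r\in N$ with
$$N\cap K\subseteq I+a_1\tilde A+\dots+a_r\tilde A .$$
For simple $A$, this says exactly that $A/I$ is a Noetherian $\tilde A$-module.

**Theorem D (the index set).** *Let $A$ be separable, with largest type I ideal $P$. A closed right ideal $I$ is essential if and only if it contains an essential closed ideal of $P$ and $A/I$ is generically Noetherian.*

*In particular, let $A$ be separable, simple and not of the form $\mathcal K(H)$. Then $I$ is essential if and only if $A/I$ is Noetherian, and*
$$Q_b(A)=\{q\in E:\ (qA+A)/A\text{ and }(Aq+A)/A\text{ are Noetherian}\}.$$

## 2. Preliminaries

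"Ideal" without qualification means two-sided ideal, and $K^\perp$ is the annihilator of $K$. For a state $\phi$, put $I_\phi=\{x\in A:\phi(xx^*)=0\}$.

Finite intersections of essential submodules are essential, as are their preimages under module maps. Essentiality of a right ideal can be tested on closed right ideals, because $\overline{(aa^*-t)_+A}\subseteq aA$ for $t>0$.

We use the following standard facts. See [D] and [Pe] for F1–F4, and [Pa, Chapter 15] for F5.

- **F1.** (Kadison transitivity.) Operators on the spaces of finitely many inequivalent irreducible representations can be matched on finite-dimensional subspaces by one element of $A$. Self-adjoint operators can be matched by a self-adjoint element, and unitaries by a unitary of $\tilde A$. For pure $\phi$, the module $A/I_\phi$ is simple and $\ker\phi=I_\phi+I_\phi^*$. Every closed right ideal is an intersection of such $I_\phi$.
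- **F2.** A noncommutative C\*-algebra contains $v\ne0$ with $v^2=0$. An infinite-dimensional one contains an infinite orthogonal sequence of positive norm-one elements.
- **F3.** A positive element $c$ is *abelian* if $\overline{cAc}$ is commutative. It then has rank at most one in every irreducible representation. Every nonzero closed ideal of $P$ contains a nonzero abelian element. The ideal $P^\perp$ is *antiliminal*: it has no nonzero commutative hereditary C\*-subalgebra.
- **F4.** The minimal right ideals are the $eA$ with $e\ne0$ a projection and $eAe=\mathbb Ce$. Their closed span, the *closed socle*, is the largest ideal that is a $c_0$-sum of algebras $\mathcal K(H)$.
- **F5.** A complete contraction on $E$ that is completely isometric on $\tilde A$ is completely isometric. By injectivity, there is a conditional expectation $E^{**}\to E$.

The first lemma is a variant of [AM, Lemma 3.9].

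**Lemma 1.** *Let $I\in\mathcal I$, and let $(u_\lambda)$ be an approximate unit of $I\cap I^*$. For $q\in M_n(E)$,*
$$\|q\|=\sup_\lambda\|u_\lambda qu_\lambda\|.$$
*If every $u_\lambda qu_\lambda$ is positive, so is $q$. In particular, $qI=0$ or $I^*q=0$ implies $q=0$.*

*Proof.* Recall that $u_\lambda x\to x$ for $x\in I$. Let $a\in M_n(\tilde A)$ and $0<t<\|a\|^2$. Since $I^n$ is essential in $A^n$, there is a nonzero column $\xi\in I^n\cap(a^*a-t)_+A^n$. Then $\xi^*a^*a\xi\ge t\xi^*\xi$ and $u_\lambda\xi\to\xi$, so $\sup_\lambda\|au_\lambda\|^2\ge t$.

Thus $q\mapsto(qu_\lambda)_\lambda$ is completely isometric on $\tilde A$, and hence on $E$ by F5. Applying this twice, with adjoints, gives $\|q\|=\sup_{\mu,\nu}\|u_\mu qu_\nu\|$. The norm formula follows because $u_\mu qu_\nu=\lim_\lambda u_\mu(u_\lambda qu_\lambda)u_\nu$.

Suppose that all $u_\lambda qu_\lambda\ge0$ and $\|q\|\le1$. The formula applied to $q-q^*$ gives $q=q^*$. Applied to $1-q$, it gives $\|1-q\|\le1$. So $q\ge0$. ∎

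**Lemma 2.** *For a bounded net $(q_i)$ in $E$, there is $q\in E$ with $\|q\|\le\sup\|q_i\|$ such that $qx=\lim q_ix$ whenever $x\in E$ and this limit exists in norm. If all $q_i$ are self-adjoint, so is $q$.*

*Proof.* Apply the conditional expectation of F5 to a weak\* cluster point of $(q_i)$ in $E^{**}$. ∎

## 3. Proof of Theorem A

**(1)** We use an argument of Rudin [R]. By injectivity of the Haagerup norm, $U=\tilde A\otimes_hI$ and $V=I^*\otimes_h\tilde A$ are closed subspaces of $\tilde A\otimes_h\tilde A$. The contractions $T_\lambda(a\otimes b)=a\otimes u_\lambda b$ have range in $U$, preserve $V$, and converge pointwise to the identity on $U$. For $v\in V$ and $u\in U$,
$$\operatorname{dist}(v,U\cap V)\le\|v-T_\lambda v\|\le2\|v-u\|+\|u-T_\lambda u\|.$$
Hence $\operatorname{dist}(v,U\cap V)\le2\operatorname{dist}(v,U)$. So the Banach space $V/(U\cap V)$ has closed image in the quotient by $U$, and $U+V$ is closed.

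**(3)** The amplifications of $\psi_q$ send a matrix product $v\odot w$ to $v\operatorname{diag}(q,\dots,q)w$. Hence $\|\psi_q\|_{cb}\le\|q\|$. Since $\psi_q(x^*\otimes x)=x^*qx$, the remaining assertions follow from Lemma 1 by taking $x=u_\lambda$.

**(2)** For $q\in S_I$, the map $\psi_q$ is a bimodule map from $M_I$ to $A$, and it determines $q$ by (3).

Conversely, let $\psi:M_I^0\to A$ be a bimodule map. As in [AMO], put $g(x)=\psi(1\otimes x)$ and $f(y^*)=\psi(y^*\otimes1)$. Then
$$y^*g(x)=f(y^*)x\qquad(x,y\in I).$$
If $x_n\to0$ and $g(x_n)\to a$, then $I^*a=0$, so $a=0$. Thus $g$ is bounded by the closed graph theorem. Lemma 2 applied to $(g(u_\lambda))$ gives $q\in E$ with $qx=g(x)$ on $I$. Now $(y^*q-f(y^*))I=0$, so $y^*q=f(y^*)$. Hence $q\in S_I$ and $\psi=\psi_q$.

It remains to show that every bimodule map $\psi:M_I\to A$ is continuous. We use the gliding hump method of automatic continuity theory [S]. The separating space
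$$\mathfrak S=\{a\in A:\ \psi(w_n)\to a\text{ for some sequence }w_n\to0\}$$
is a closed ideal of $A$.

Suppose $\mathfrak S$ is infinite-dimensional, and choose orthogonal positive norm-one elements $a_n\in\mathfrak S$. Since $a_n^2\mathfrak S\ne0$, the map $a_n^2\psi(\cdot)$ is unbounded. Choose $w_n$ with $\|w_n\|\le2^{-n}$ and $\|a_n^2\psi(w_n)\|\ge n$. For $w=\sum a_nw_n$ we get
$$a_n\psi(w)=\psi(a_nw)=a_n^2\psi(w_n).$$
So $\|\psi(w)\|\ge n$ for every $n$, which is absurd.

Thus $\mathfrak S$ is finite-dimensional. Let $z$ be its unit. The space $zM_Iz\subseteq\mathfrak S\otimes\mathfrak S$ is finite-dimensional, so $w\mapsto z\psi(w)z=\psi(zwz)$ is continuous. Therefore $\mathfrak S=z\mathfrak Sz=0$, and $\psi$ is continuous by the closed graph theorem.

**(4)** By (2) and (3), the system $(H_I)$ with restriction maps is the system of operator systems $(S_I)$ with inclusions. Compatible unital completely positive maps from the $S_I$ to a complete operator system extend uniquely to the closed union. This proves both limit formulas.

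For $q,r\in S_I$, the right ideal $J=\{x\in I:rx\in I,\ q^*x\in I\}$ belongs to $\mathcal I$, and $qr\in S_J$. The product formula is the identity $(qr)x=q(rx)$ on $J$, which determines $qr$ by Lemma 1. ∎

## 4. Oscillation and a tree of positive elements

From now on $A$ is separable. Let $\Sigma$ be the weak\* compact state space of $\tilde A$. For positive norm-one $b\in A$, put
$$F(b)=\{\omega\in\Sigma:\omega(b)=1\}.$$
This is a nonempty closed face. By Cauchy–Schwarz, any state $\omega$ of $\tilde A$ or $E$ with $\omega(b)=1$ satisfies
$$\omega(bq)=\omega(qb)=\omega(q)\quad\text{for all }q.\tag{1}$$

For a nonzero self-adjoint contraction $z\in A$, call the states $\rho(z\,\cdot\,z)/\rho(z^2)$, where $\rho\in\Sigma$ and $\rho(z^2)>0$, the states *carried by* $z$. Since $\|zx\|^2=\|zxx^*z\|$,
$$\|zx\|^2\le\sup\{\omega(xx^*):\omega\text{ carried by }z\}.\tag{2}$$

We say that subsets of $\Sigma$ *converge to* $\phi$ if they eventually lie in every neighbourhood of $\phi$. The next lemma is a standard form of excision; compare [AAP].

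**Lemma 3.** *Let $D\subseteq A$ be a hereditary C\*-subalgebra, and let $\phi\in\Sigma$ restrict to a pure state of $D$. There is a positive norm-one $h\in D$ with $F(h)=\{\phi\}$. The sets $W_\delta=\{\omega\in\Sigma:\omega(h)\ge1-\delta\}$ converge to $\phi$ as $\delta\to0$.*

*Proof.* By F1, choose a positive contraction $e\in D$ with $\phi(e)=1$. Let $b$ be a strictly positive contraction in $D\cap I_\phi\cap I_\phi^*$, taking $b=0$ if this algebra is zero. Put $h=e^{1/2}(1-b)e^{1/2}$. Then $\phi(h)=1$.

If $\omega(h)=1$, then $\omega(e)=1$ and $\omega(b)=0$. By Cauchy–Schwarz and F1, $\omega$ vanishes on $\ker(\phi|_D)$. So $\omega=\phi$ on $D$, and $\omega(a)=\omega(eae)=\phi(a)$ for all $a$. The last assertion follows by compactness. ∎

For $\phi\in\Sigma$ and $q\in E$, define
$$\operatorname{osc}_\phi(q)=\sup\{|\omega(q)-\omega'(q)|:\ \omega,\omega'\text{ states of }E\text{ extending }\phi\}.$$
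This seminorm vanishes on $A$ and is at most $2\|q\|$.

**Lemma 4.**

1. *If $\phi\in F(b)$, then $\operatorname{osc}_\phi(q)=\operatorname{osc}_\phi(qb)=\operatorname{osc}_\phi(bq)$. In particular, this number is zero if $qb\in A$ or $bq\in A$.*
2. *Let $y_k\in A$ be positive of norm one, with $F(y_k)$ converging to $\phi$. If $qy_k=\varepsilon_ky_k^2$ with alternating signs $\varepsilon_k$, then $\operatorname{osc}_\phi(q)\ge2$.*

*Proof.* Part 1 follows from (1). For part 2, take states $\omega_k$ of $E$ with $\omega_k(y_k)=1$. By (1), $\omega_k(q)=\varepsilon_k$. Cluster points of the even and odd subsequences extend $\phi$ and take opposite values $\pm1$ at $q$. ∎

The main construction is the following.

**Lemma 5.** *Let $K_0$ be a nonzero antiliminal closed ideal of $A$. There are positive norm-one elements $c_n,y_n,d_n\in K_0$, for $n\ge1$, with the following properties. Here $D_n=\overline{d_nAd_n}$, and $K_n$ is the closed ideal generated by $d_n$.*

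- (T1) *Every nonzero closed ideal of $K_0$ contains $c_n$ for infinitely many $n$.*
- (T2) *$c_ny_n=y_n$, $c_nd_n=d_n$, $y_nd_n=0$ and $y_n\in K_n$.*
- (T3) *For each $a\in A$, the diameter of $\{\omega(a):\omega\in F(c_n)\}$ tends to $0$.*
- (T4) *For $m<n$, either $c_n\in D_m$ or $c_nK_m=0$.*

*The $y_n$ are pairwise orthogonal.*

*Proof.* The primitive spectrum of $K_0$ is second countable. So there are nonzero closed ideals $J_n\subseteq K_0$ such that every nonzero closed ideal of $K_0$ contains $J_n$ for infinitely many $n$. Let $(a_j)$ be dense in $A$. Suppose the elements with index below $n$ have been chosen.

We first find a nonzero hereditary C\*-subalgebra $D\subseteq J_n$ such that, for each $l<n$, either $D\subseteq D_l$ or $DK_l=0$. If $J_nK_l=0$ for all $l<n$, take $D=J_n$. Otherwise let $m<n$ be largest with $J_nK_m\ne0$, and take $D=J_n\cap D_m$. This contains $d_mJ_nd_m\neq0$. For $m<l<n$ we have $DK_l=0$. For $l<m$, (T2) and (T4) give $D_m\subseteq D_l$ or $D_mK_l=0$. So $D$ is as required.

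Extend a pure state of $D$ to $\tilde A$, and take $h\in D$ from Lemma 3. Choose $\delta\in(0,1)$ so that each of $a_1,\dots,a_n$ varies by at most $1/n$ on $W_\delta$. Let $f:[0,1]\to[0,1]$ be continuous, zero on $[0,1-\delta]$ and one on $[1-\delta/2,1]$. Put $c_n=f(h)$. Then $c_n\in D$ and $F(c_n)\subseteq W_\delta$. These choices ensure (T1), (T3) and (T4).

The element $c_n$ acts as a unit on the nonzero hereditary C\*-subalgebra generated by $(h-1+\delta/2)_+$. This subalgebra is noncommutative, so it contains a norm-one $v$ with $v^2=0$. Then $y_n=v^*v$ and $d_n=vv^*$ satisfy (T2).

Finally, for $m<n$, both alternatives in (T4) give $c_ny_m=0$. Hence $y_ny_m=0$. ∎

**Proposition 6.** *If $A$ has a nonzero antiliminal closed ideal $K_0$, there is a self-adjoint contraction $q\in Q_b(A)$ at distance $1$ from $M_{\rm loc}(A)$.*

*Proof.* **Step 1: the tree.** Use Lemma 5, and write $m\prec n$ if $m<n$ and $c_n\in D_m$. In that case $c_m$ acts as a unit on $c_n$, $y_n$ and $d_n$, and all three lie in $D_m$. In particular, $\prec$ is transitive and $F(c_n)\subseteq F(c_m)$.

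By (T4), incomparable indices $m,n$ satisfy $K_mK_n=0$. So the predecessors of any $n$ form a chain. Let $|n|$ be their number. By (T1) applied to $K_m$, and (T4), there is a least $n$ with $m\prec n$. Call it $m^+$. Then $|m^+|=|m|+1$.

Call $m,m^+,m^{++},\dots$ the *branch* of $m$. Along it the compact sets $F(c_n)$ decrease, and by (T3) they converge to a single state $\phi_m$ lying in all of them. Put
$$I=\bigcap_m I_{\phi_m}.$$
By (1), $K_0^\perp\subseteq I$. We also have
$$(1-c_n)K_n\subseteq I\qquad(n\ge1).\tag{3}$$
Indeed, let $x\in(1-c_n)K_n$, fix $m$, and choose $k>n$ on the branch of $m$. Either $c_k(1-c_n)=0$ or $c_kK_n=0$. In both cases $c_kx=0$, so $\phi_m(xx^*)=\phi_m(c_kxx^*)=0$.

**Step 2: $I$ is essential.** Suppose $R$ is a nonzero closed right ideal with $R\cap I=0$. Since $K_0^\perp\subseteq I$, we have $RK_0\ne0$. Replacing $R$ by $R\cap K_0$, assume $R\subseteq K_0$. Then $R\cap R^*$ is noncommutative, so it contains $v\neq0$ with $v^2=0$.

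As $v\notin I$, some $m$ has $\phi_m(vv^*)>0$. For $n$ far along the branch of $m$, every $\omega\in F(c_n)$ has $\omega(vv^*)>0$. No state then vanishes at the positive element $vv^*+1-c_n$, so it is invertible in $\tilde A$. By (3),
$$K_n=(vv^*+1-c_n)K_n\subseteq vA+I.$$

Put $k=c_{n^+}\in K_n$. Since $\phi_m(vv^*k)=\phi_m(vv^*)>0$, we have $vv^*k\ne0$. Write $v^*k=va+x$ with $a\in A$ and $x\in I$. Both $v$ and $v^*$ lie in $R$, so $x\in R\cap I=0$. Thus $vv^*k=v^2a=0$, a contradiction.

**Step 3: the element $q$.** Put $\varepsilon_n=(-1)^{|n|}$. We claim that $\sum\varepsilon_ny_nx$ converges in norm for every $x\in I$. Since $\phi_n\in F(c_n)$ and $\phi_n(xx^*)=0$, (T3) gives
$$\eta_n:=\sup_{\omega\in F(c_n)}\omega(xx^*)^{1/2}\longrightarrow0.$$

Let $G$ be a nonempty finite set of integers, all at least $N$. Each element of $G$ lies above exactly one $\prec$-minimal element of $G$. For each minimal $m$, put
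$$z_m=\sum_{n\in G,\ m\preceq n}\varepsilon_ny_n .$$
This is a self-adjoint contraction in $K_m$ with $c_mz_m=z_m$. Every state it carries therefore lies in $F(c_m)$. The ideals $K_m$ for distinct minimal $m$ are orthogonal. By (2),
$$\Big\|\sum_{n\in G}\varepsilon_ny_nx\Big\|=\max_m\|z_mx\|\le\sup_{m\ge N}\eta_m .$$
This proves the claim.

Apply Lemma 2 to the partial sums of $\sum\varepsilon_ny_n$. We obtain a self-adjoint contraction $q\in S_I$ with $qy_n=\varepsilon_ny_n^2$ for all $n$.

**Step 4: the distance.** The signs alternate along each branch, and $F(y_n)\subseteq F(c_n)$. By Lemma 4, $\operatorname{osc}_{\phi_m}(q)=2$ for every $m$.

Let $K$ be an essential closed ideal and $r\in S_K$. By (T1), some $c_m$ lies in $K\cap K_0$. Then $rc_m\in A$, so $\operatorname{osc}_{\phi_m}(r)=0$. Hence
$$2=\operatorname{osc}_{\phi_m}(q-r)\le2\|q-r\|.$$
Such elements $r$ are dense in $M_{\rm loc}(A)$, and $\|q\|\le1$. So the distance is $1$. ∎

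## 5. Proof of Theorem B

**(a)⇒(b).** Let $I\in\mathcal I$, and let $K$ be the largest ideal contained in $I$. It is closed. Suppose $K^\perp\neq0$. By (a) and F3, $K^\perp$ contains a nonzero abelian element $c$.

By F1 and the Lindelöf property of $A\setminus I$, there are countably many irreducible representations $\pi_n$ and unit vectors $\xi_n$ with
$$I=\{x:\pi_n(x)^*\xi_n=0\text{ for all }n\}.$$
In particular, $\bigcap\ker\pi_n\subseteq K$. Whenever $\pi_n(c)\ne0$, the closed subspace $\{a\in\overline{Ac}:\pi_n(a)^*\xi_n=0\}$ of $\overline{Ac}$ is proper, because $\xi_n$ is cyclic. By Baire's theorem, some nonzero $a\in\overline{Ac}$ lies outside all these proper subspaces. By essentiality, choose $b\in A$ with $0\ne ab\in I$.

If $\pi_n(c)=0$, then $\pi_n(ab)=0$. Otherwise $\pi_n(a)^*$ has rank one, with range spanned by $\pi_n(a)^*\xi_n$. This vector is killed by $\pi_n(b)^*$, so again $\pi_n(ab)=0$. Thus $ab\in K\cap K^\perp=0$, a contradiction. So $K$ is essential.

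**(b)⇒(c)⇒(d).** These are immediate, since $S_K$ is a C\*-subalgebra for two-sided $K\in\mathcal I$.

**(d)⇒(e).** Passing to limits gives a linear isometry from a C\*-algebra $C$ onto $Q_{\max}(A)$. It carries a C\*-subalgebra onto each $S_I$ of the subsystem. The algebra $C$ is unital, since its unit ball has an extreme point. By Kadison's theorem [K], the isometry is a unitary times a Jordan \*-isomorphism. It therefore preserves the triple product $ab^*c+cb^*a$.

Hence each of these $S_I$ is closed under the triple product. Since $\tilde A\subseteq S_I$, we get $qa+aq\in S_I$ for $q\in S_I$ and $a\in A$. For $x\in I$,
$$qax=(qa+aq)x-a(qx)\in A.$$
The same holds for $q^*$. So $q\in S_K$, where $K$ is the essential closed ideal generated by $I$. Thus $S_I\subseteq M_{\rm loc}(A)$, and (e) follows by density.

**(e)⇒(a), and the last assertion.** If (a) fails, then $P^\perp$ is nonzero and antiliminal. Apply Proposition 6. ∎

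## 6. Proof of Theorem C

Every $I\in\mathcal I$ contains all minimal right ideals. Under (a), the closed socle is therefore the smallest member of $\mathcal I$, which gives (b). Clearly (b) implies (c) and (d).

Suppose (a) fails, so the annihilator $K_0$ of the closed socle is nonzero. We show that (c) and (d) fail.

**Claim.** *If $\phi$ is a pure state not vanishing on $K_0$, then $I_\phi\in\mathcal I$, and some self-adjoint contraction $q_\phi\in S_{I_\phi}$ has $\operatorname{osc}_\phi(q_\phi)=2$.*

Take $h\in K_0$ from Lemma 3. By (1), $K_0^\perp\subseteq I_\phi$. A nonzero right ideal meeting $I_\phi$ trivially would embed in the simple module $A/I_\phi$. It would then be minimal, and so lie in $K_0^\perp\subseteq I_\phi$. This is impossible, so $I_\phi\in\mathcal I$.

The point $1$ is not isolated in the spectrum of $h$. Otherwise its spectral projection $p\in K_0$ would have $F(p)=\{\phi\}$, so $pAp=\mathbb Cp$ and $p$ would lie in the socle.

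We can therefore choose continuous functions $f_k:[0,1]\to[0,1]$, with disjoint supports in $(0,1)$ tending to $1$, such that $y_k=f_k(h)$ has norm one. Given $\delta>0$, all states carried by sufficiently late finite blocks of $\sum(-1)^ky_k$ lie in $W_\delta$. By (2) and Lemma 3, $\sum(-1)^ky_kx$ converges for $x\in I_\phi$. Also $F(y_k)\subseteq W_\delta$ for large $k$. Lemmas 2 and 4 now give $q_\phi$, proving the claim.

**(c) fails.** Let $I_1,I_2,\ldots\in\mathcal I$. Put $R_0=K_0$. Inductively choose a positive norm-one $h_n\in R_{n-1}\cap I_n$, and put
$$b_n=\min(2h_n,1),\qquad R_n=\overline{(h_n-\tfrac12)_+A}.$$
Then $b_n\in I_n\cap K_0$ and $b_nb_{n+1}=b_{n+1}$. The intersection of the decreasing closed faces $F(b_n)$ contains a pure state $\phi$, which does not vanish on $K_0$. By Lemma 4, $\operatorname{osc}_\phi$ vanishes on every $S_{I_n}$. So $q_\phi$ has distance $1$ from $\bigcup_nS_{I_n}$.

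**(d) fails.** Choose countably many pairwise inequivalent irreducible representations of $A$, each nonzero on $K_0$ and jointly faithful on $K_0$. Choose an orthonormal basis in each of their separable Hilbert spaces, and enumerate the resulting vector states as $(\phi_n)$. Then $K_0\cap\bigcap_n I_{\phi_n}=0$. Put
$$q=\sum_n2^{-n}q_{\phi_n}\in Q_{\max}(A),$$
and suppose $q\in S_I$ for some $I\in\mathcal I$.

Fix $n$. For $m\ne n$, F1 and functional calculus give a positive contraction $b\in A$ with $\phi_n(b)=1$ and $\phi_m(b)=0$. Then $bq_{\phi_m}\in A$, so $\operatorname{osc}_{\phi_n}(q_{\phi_m}a)=0$ for all $a\in A$. Consequently,
$$\operatorname{osc}_{\phi_n}(qa)=2^{-n}\operatorname{osc}_{\phi_n}(q_{\phi_n}a)\qquad(a\in A).$$
This seminorm in $a$ vanishes on $I$, by the left side, and on $I_{\phi_n}$, by the right side. By Lemma 4, it is nonzero at any positive contraction $a$ with $\phi_n(a)=1$. So $I+I_{\phi_n}\ne A$, and maximality of $I_{\phi_n}$ gives $I\subseteq I_{\phi_n}$.

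This holds for all $n$, so $I\cap K_0=0$, contradicting essentiality. Hence $q\notin Q_b(A)$. ∎

## 7. Proof of Theorem D

### Sufficiency

Assume the two conditions, and suppose $R$ is a nonzero closed right ideal with $R\cap I=0$. The first condition forces $R\cap P=0$. So $R\subseteq P^\perp$, and $D=R\cap R^*$ is antiliminal.

Lemma 5, applied to the algebra $D$, gives orthogonal positive norm-one elements $y_n\in D$ such that each nonzero closed ideal of $D$ contains infinitely many of them. Let $N=I+\sum_ny_n\tilde A$, an algebraic sum, and let $K_0$ be the closed ideal generated by $D$. The second condition gives a nonzero closed ideal $K\subseteq K_0$ and an integer $m$ with
$$N\cap K\subseteq I+\sum_{j\le m}y_j\tilde A.$$
Since $K\cap D\ne0$, some $y_n$ with $n>m$ lies in $K$. As $R\cap I=0$, it follows that $y_n\in\sum_{j\le m}y_j\tilde A$. Multiplying on the left by $y_n$ gives $y_n^2=0$, a contradiction.

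### Necessity

Let $I\in\mathcal I$. Then $I\cap P$ is an essential closed right ideal of $P$. Theorem B applied to $P$ gives the first condition, which is vacuous if $P=0$.

For the second condition we take adjoints. Let $L=I^*$, let $N\supseteq L$ be a left ideal, and let $K_0$ be a nonzero closed ideal. We find a nonzero closed ideal $K\subseteq K_0$ and $a\in N$ with
$$\overline N\cap K\subseteq L+Aa.\tag{4}$$

Let $(b_k)_{k\ge1}$ be dense in the unit sphere of $K_0$. Let $K_k\subseteq K_0$ be the nonzero closed ideal generated by $(|b_k|-\frac34)_+$. A *test vector* is a vector $\xi$ in an irreducible representation $\pi$ of $A$ with $\pi(L)\xi=0$. We write $x\xi$ for $\pi(x)\xi$.

**Step 1.** *There are $k$ and $a\in N$ such that*
$$\|x\xi\|\le\|x\|\,\|a\xi\|\quad\text{for all }x\in\overline N\cap K_k\text{ and all test vectors }\xi.\tag{5}$$

Suppose not. We show that each of the open subsets
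$$G_k=\{a\in\overline N:\ \|b_ka\xi\|>\tfrac12\|a\xi\|\text{ for some test vector }\xi\}$$
is dense in $\overline N$.

Let $a\in N$ and $\varepsilon>0$. Since (5) fails for $6a/\varepsilon$, there are $x\in\overline N\cap K_k$ and a test vector $\xi$ with
$$\|x\|=\|x\xi\|=1,\qquad\|a\xi\|<\varepsilon/6.$$
The corresponding representation is nonzero on $K_k$, so it has a unit vector $\eta$ with $\|b_k\eta\|>\frac34$. By F1, there is a unitary $u\in\tilde A$ with $ux\xi=\eta$. Then $a'=a+\varepsilon ux\in\overline N$ satisfies $\|a'-a\|=\varepsilon$ and
$$\|b_ka'\xi\|>\tfrac7{12}\varepsilon>\tfrac12\|a'\xi\|.$$
So $G_k$ is dense.

By Baire's theorem, choose $a\in\bigcap_kG_k$. Given $b\in K_0$ of norm one, choose $k$ with $\|b-b_k\|<\frac12$. A test vector witnessing $a\in G_k$ has $ba\xi\neq0$, so $ba\notin L$. Thus $K_0a$ is a nonzero left ideal meeting $L$ trivially. This contradicts essentiality.

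**Step 2.** *For $k$ and $a$ as in (5), inclusion (4) holds with $K=K_k$.*

Let $x\in\overline N\cap K$ with $\|x\|\le1$. Consider the closed face
$$F=\{\omega\in\Sigma:\omega(l^*l)=0\text{ for all }l\in L\}.$$
Each of its extreme points either vanishes on $A$ or is the vector state of a test vector. By (5) and the Krein–Milman theorem, $\omega(x^*x)\le\omega(a^*a)$ on $F$.

The compact set $\{\omega\in\Sigma:\omega(x^*x-a^*a)\ge\frac14\}$ is therefore disjoint from $F$. By compactness, some finite sum $t=\sum l_i^*l_i$ with $l_i\in L$ satisfies $\omega(t)\ge1$ on this set. Hence
$$x^*x\le w:=a^*a+t+\tfrac14 .$$
Now write
$$x=(xw^{-1}a^*)a+xw^{-1}t+\tfrac14xw^{-1}.$$
We have $\|xw^{-1/2}\|\le1$, $\|w^{-1/2}a^*\|\le1$ and $\|w^{-1/2}\|\le2$. So $x=ba+l+x'$, where $b\in A$, $\|b\|\le1$, $l\in L$ and $\|x'\|\le\frac12$. Moreover, $x'=\frac14xw^{-1}\in K$ and $x'=x-ba-l\in\overline N$.

Iterate this decomposition on the remainder. The coefficients of $a$ form an absolutely convergent series, and $L$ is closed. So $x\in L+Aa$, proving (4).

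### The simple case

If $A$ is simple and not of the form $\mathcal K(H)$, then $P=0$. So a closed right ideal $I$ is essential exactly when $A/I$ is Noetherian.

For $q\in E$, the closed right ideal $\operatorname{Dom}q=\{x\in A:qx\in A\}$ satisfies $A/\operatorname{Dom}q\cong(qA+A)/A$. Also, $q\in Q_b(A)$ exactly when $\operatorname{Dom}q$ and $\operatorname{Dom}q^*$ are both essential. This gives the stated formula. ∎

**Remark.** Separability cannot be dropped from Theorems B and C. Let $A$ be a von Neumann algebra and $q\in S_I$. Any weak\* cluster point $a\in A$ of $(qu_\lambda)$ satisfies $(q-a)I=0$, so $q=a$. Thus every stage $S_I$ equals $A$. For a II₁ factor, conditions B(c)–(e) and C(b)–(d) therefore hold, while B(a) and C(a) fail.
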